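\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Representing graphs by dot products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dot product dimension of a graph is the least $k$ for which its vertices can be mapped to $\R^k$ so that two vertices are adjacent exactly when their dot product is at least $1$.
Fiduccia, Scheinerman, Trenk and Zito [Discrete Math.\ \textbf{181} (1998) 113--138] conjectured that it is at most $n/2$ for every graph on $n$ vertices.
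We prove this conjecture asymptotically: the largest dot product dimension of a graph on $n$ vertices is $(\frac12+o(1))n$.
We also obtain the conjectured bound itself for large graphs that contain linearly many disjoint cliques of a certain fixed size, and hence for almost all graphs.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{representation} of a graph $G=(V,E)$ in $\R^k$ is a family of vectors $x_v\in\R^k$, $v\in V$, such that for all distinct $u,v\in V$,
\[uv\in E\iff \ip{x_u}{x_v}\ge 1.\]
The \emph{dot product dimension} $\rho(G)$ is the least $k\ge0$ for which $G$ has a representation in $\R^k$.
\end{definition}

Such representations were introduced by Reiterman, R\"odl and \v{S}i\v{n}ajov\'a \cite{RRS89}, who allowed an arbitrary threshold, and by Fiduccia, Scheinerman, Trenk and Zito \cite{FSTZ98}.
In \cite{FSTZ98} it is shown that $\rho(K_{m,m})=m$ and that $\rho(G)\le n/2$ for bipartite graphs on $n$ vertices, and it is conjectured that $\rho(G)\le n/2$ for all graphs on $n$ vertices.
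Li and Chang \cite{LC14} verified the conjecture for some further classes, among them the chordal graphs; see Johnson, Paulusma and van Leeuwen \cite{JPL21} for an overview.
Alon, Frankl and R\"odl \cite{AFR85} proved the bound $(\frac12+o(1))n$ for the sign rank of an $n\times n$ matrix, but in that problem the rows and the columns receive unrelated vectors.
For the dot product dimension of general graphs, we know of no earlier bound of the form $cn$ with $c<1$.

Our main result is the asymptotic form of the conjecture. All logarithms are natural.

\begin{theorem}\label{main}
If $n$ is sufficiently large, then every graph $G$ on $n$ vertices satisfies
\[\rho(G)\le \frac n2+n\sqrt{\frac{\log\log n}{\log n}}+2.\]
Hence the largest dot product dimension of a graph on $n$ vertices is $(\frac12+o(1))n$.
\end{theorem}

We do not remove the error term, so the exact conjecture remains open. The proof passes through two special cases in which the bound is more precise. The first includes all complete bipartite graphs, and the second is derived from it.

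\begin{theorem}\label{no odd}
If a graph $G$ on $n$ vertices has no induced $K_4$, $K_3\cup K_1$ or $2K_2$, then $\rho(G)\le\lceil n/2\rceil$.
\end{theorem}

\begin{proposition}\label{few}
If the $n$ vertices of a graph $G$ have at most $p$ different open neighbourhoods, then $\rho(G)\le\lceil n/2\rceil+2p$.
\end{proposition}

For most graphs, the error term of Theorem~\ref{main} can be outweighed by a linear saving.

\begin{theorem}\label{cliques}
There is an integer $s$ with the following property. For every $\epsi>0$ there is a $c>0$ such that if $n$ is sufficiently large and $G$ is a graph on $n$ vertices with at least $\epsi n$ vertex-disjoint copies of $K_s$, then $\rho(G)\le(\frac12-c)n$. In particular, almost all graphs satisfy the conjecture.
\end{theorem}

The starting point is an idea from the work of Frankl, Kupavskii and Swanepoel \cite{FKS20} on unit distance graphs. They spend one dimension on two vertices, by realizing the rest of the graph on an equator and sending the two vertices to the poles. They combine this with general position arguments, which allow a vertex subject to few constraints to be added in the dimensions already present.
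In Section~\ref{sec:pair} we merge these two steps into one for dot products. It applies to any pair of vertices that imposes few enough constraints.
Section~\ref{sec:odd} contains the proof of Theorem~\ref{no odd}.
In Section~\ref{sec:few} we show that a graph in which all pairs impose too many constraints has few different neighbourhoods, and we deduce Theorem~\ref{main}.
Theorem~\ref{cliques} is proved in Section~\ref{sec:cliques}.

\section{Adding two vertices}\label{sec:pair}

A representation in $\R^k$ is \emph{generic} if no two vertices have dot product exactly $1$, and the vectors of any at most $k$ vertices are linearly independent.
A graph $G$ has a generic representation in $\R^k$ for every $k\ge\rho(G)$. Indeed, multiplying all vectors by a number slightly larger than $1$ makes all inequalities strict, and then any small perturbation is again a representation.

For $G=(V,E)$, let $T$ be the symmetric $V\times V$ matrix with $T_{uv}=-1$ if $uv\in E$, and $T_{uv}=1$ otherwise. In particular, $T_{uu}=1$.

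\begin{definition}
A triple $\{u,v,w\}$ of distinct vertices is \emph{even} or \emph{odd} according to the parity of the number of edges it spans. Thus it is even if and only if $T_{uv}T_{vw}T_{wu}=1$. For $u\ne v$, we write $e_G(u,v)$ for the number of even triples that contain $u$ and $v$.
\end{definition}

The odd triples form the two-graph of $G$; see Seidel \cite{Sei76}. The next lemma shows that they cost nothing when $u$ and $v$ are placed far out along a new axis.

\begin{lemma}\label{pair}
Let $u$ and $v$ be distinct vertices of $G$, and let $k$ be an integer with $k\ge\rho(G-u-v)$ and $k\ge e_G(u,v)$. Then $\rho(G)\le k+1$.
\end{lemma}

\begin{proof}
Take a generic representation $(x_w)$ of $G-u-v$ in $\R^k$, and put $\sigma=-T_{uv}$.
For $w\ne u,v$, let $A_w=(1,\infty)$ if $uw\in E$ and $A_w=(-\infty,1)$ otherwise. Define $B_w$ in the same way from $vw$.
We look for $p\in\R^k$ and numbers $a_w\in A_w$, $b_w\in B_w$ such that
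\begin{equation}\label{interpolate}
\ip{p}{x_w}=a_w-\sigma b_w\qquad\text{for all }w\ne u,v.
\end{equation}
For those $w$ for which $\{u,v,w\}$ is even, choose $a_w$ and $b_w$ arbitrarily. There are at most $k$ such vertices, so their vectors are linearly independent, and some $p$ satisfies their equations.
If $\{u,v,w\}$ is odd, then either $\sigma=1$ and $A_w=B_w$, or $\sigma=-1$ and $A_w\ne B_w$. In both cases $a_w-\sigma b_w$ can be given any real value, so \eqref{interpolate} can be satisfied for this $w$ too.

Now map
\[u\mapsto(p,L),\qquad v\mapsto(0,\sigma L),\qquad w\mapsto(x_w,\sigma b_w/L).\]
The dot products of $w$ with $u$ and $v$ are $a_w$ and $b_w$, the dot product of $u$ and $v$ is $\sigma L^2$, and the other dot products have changed by $O(L^{-2})$. For large $L$ this is a representation of $G$.
\end{proof}

\section{Graphs without odd quadruples}\label{sec:odd}

A set of four vertices is an \emph{odd quadruple} if all four of its triples are odd. This happens if and only if there are signs $\sigma_a\in\{\pm1\}$ such that
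\begin{equation}\label{signs}
T_{ab}=-\sigma_a\sigma_b\qquad\text{for all distinct vertices $a,b$ of the quadruple.}
\end{equation}
(To find the signs, fix one vertex $c$ and put $\sigma_c=1$ and $\sigma_a=-T_{ac}$ for $a\ne c$.)
So the odd quadruples are exactly the induced copies of $K_4$, $K_3\cup K_1$ and $2K_2$.

Lemma~\ref{pair} is of no use for $K_{m,m}$, where all triples are even. For such graphs we need Lemma~\ref{pairing}, which gives each pair its own axis but places all pairs at once.

Two vertices are \emph{equivalent} if their rows in $T$ are equal or opposite. For equivalent $u$ and $u'$ we have
\begin{equation}\label{equivalent}
T_{u'w}=T_{uu'}T_{uw}\qquad\text{for all }w\in V.
\end{equation}
Consequently, no odd triple contains both $u$ and $u'$, and interchanging $u$ and $u'$ preserves the parity of every triple.

A \emph{pairing} is a partition of $V$ into pairs $P_i=\{u_i,v_i\}$, in each of which one vertex $u_i$ is marked as the \emph{root}. It is \emph{good} if $P_i\cup P_j$ contains an odd triple whenever the roots $u_i$ and $u_j$ are not equivalent.

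\begin{lemma}\label{pairing}
If a graph $G$ on $n$ vertices has a good pairing, then $\rho(G)\le n/2$.
\end{lemma}

\begin{proof}
Choose a good pairing in which as many pairs as possible are edges.
Suppose that $P_i$ and $P_j$ are non-edges with equivalent roots. Then $T_{u_iu_j}=1$. Otherwise $u_jv_i$ and $u_iv_j$ would be edges by \eqref{equivalent}, and interchanging $u_i$ and $u_j$ would give a good pairing with more edges.

In each equivalence class that contains a root, select one root $r$, taking the root of a non-edge if possible, and put $\eta_i=T_{ru_i}$ for all roots $u_i$ in this class. Then $\eta_i=1$ whenever $P_i$ is a non-edge, and by \eqref{equivalent}, $T_{u_iu_j}=\eta_i\eta_j$ whenever $u_i$ and $u_j$ are equivalent.
Define
\[b_{u_i}=1,\qquad
b_{v_i}=\begin{cases}
-1&\text{if $P_i$ is a non-edge},\\
1/2&\text{if $P_i$ is an edge and $\eta_i=1$},\\
2&\text{if $P_i$ is an edge and $\eta_i=-1$}.
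\end{cases}\]
Thus $\sgn b_{v_i}=-T_{u_iv_i}$ and $\sgn(1-b_{v_i})=\eta_i$.

Fix $i<j$. We claim that there are real numbers $y_{a,j}$ ($a\in P_i$) and $y_{c,i}$ ($c\in P_j$) such that each of the four numbers
\[N_{ac}=y_{a,j}+y_{c,i}-b_ab_c\qquad(a\in P_i,\ c\in P_j)\]
has sign $-T_{ac}\sgn(b_ab_c)$.
Write $u,v,u',v'$ for $u_i,v_i,u_j,v_j$. As the four variables range over $\R$, we obtain exactly those $2\times2$ matrices $N$ for which
\begin{equation}\label{alternating}
N_{uu'}+(-N_{uv'})+(-N_{vu'})+N_{vv'}=-(1-b_v)(1-b_{v'}).
\end{equation}
The four summands on the left are required to have the signs
\[-T_{uu'},\qquad -T_{uv'}T_{v'u'},\qquad -T_{uv}T_{vu'},\qquad -T_{uv}T_{vv'}T_{v'u'}.\]
If these signs are not all equal, then the sum can be given any real value.
If they are all equal, then all four triples in $P_i\cup P_j$ are even, so $u$ and $u'$ are equivalent. The common sign is then $-T_{uu'}=-\eta_i\eta_j$, which is the sign of the right-hand side of \eqref{alternating}. The claim follows in both cases.

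Let $e_1,\dots,e_{n/2}$ be an orthonormal basis of $\R^{n/2}$, and for $a\in P_i$ put
\[x_a=\frac1{b_a}\Bigl(Le_i+\frac1L\sum_{j\ne i}y_{a,j}e_j\Bigr).\]
Let $L\to\infty$. If $a$ and $c$ lie in different pairs, then $\ip{x_a}{x_c}$ tends to $1+N_{ac}/(b_ab_c)$, which is larger than $1$ if $ac\in E$ and smaller than $1$ otherwise.
Also, $\ip{x_{u_i}}{x_{v_i}}=L^2/b_{v_i}+o(1)$ tends to $+\infty$ if $P_i$ is an edge and to $-\infty$ otherwise.
Hence we have a representation of $G$ for large $L$.
\end{proof}

To find good pairings we use a known description of the graphs with no triangle and no induced $2K_2$; see Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT90}. In terms of odd triples it is the theorem of Frankl and F\"uredi \cite{FF84} on triple systems in which any four points span $0$ or $2$ triples. We include the short proof.

\begin{lemma}[\cite{CGTT90, FF84}]\label{structure}
Let $H$ be a graph with an isolated vertex, no triangle and no induced $2K_2$. Divide its vertices into classes according to their neighbourhoods. Then one of the following holds.
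\begin{enumerate}
\item The classes are $C_0,\dots,C_{2t}$ for some $t\ge0$, and for $i<j$, the vertices of $C_i$ and $C_j$ are adjacent if and only if $i$ is odd and $j$ is even.
\item The classes are the set of isolated vertices and five sets $D_0,\dots,D_4$, and the vertices of $D_i$ and $D_j$ are adjacent if and only if $j\equiv i\pm1\pmod5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ is bipartite. Let $C_0$ be the set of isolated vertices, and let $A,B$ be a bipartition of the rest. Since there is no induced $2K_2$, the different neighbourhoods of the vertices of $A$ form a chain $B=N_1\supsetneq\dots\supsetneq N_t$. Let $C_{2i-1}$ consist of the vertices with neighbourhood $N_i$, and let $C_{2i}=N_i\setminus N_{i+1}$, where $N_{t+1}=\emptyset$. This gives the first alternative.

Otherwise, a shortest odd cycle is induced, and so it is a $5$-cycle $d_0d_1d_2d_3d_4$. If $d_i$ were the only neighbour of some vertex $w$ on the cycle, then $wd_i$ and $d_{i+2}d_{i+3}$ would induce $2K_2$. As there is no triangle, each vertex therefore either has no neighbour on the cycle, or belongs to the set $D_i$ of vertices whose neighbours on the cycle are exactly $d_{i-1}$ and $d_{i+1}$, for some $i$.
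A vertex of the first kind is isolated, since an edge at it would induce $2K_2$ together with some edge of the cycle.
Two vertices of $D_i\cup D_{i+2}$ have a common neighbour, so they are not adjacent. Finally, $a\in D_i$ and $c\in D_{i+1}$ are adjacent, since otherwise $ad_{i-1}$ and $cd_{i+2}$ induce $2K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no odd}]
Adding a vertex with the same neighbourhood as an existing vertex creates no odd quadruple, so it is enough to treat even $n$. We use induction, starting from $n=0$.
If $e_G(u,v)\le n/2-1$ for some pair, then Lemma~\ref{pair} completes the induction step. So we may assume that
\begin{equation}\label{hard}
\text{every pair of vertices lies in fewer than $n/2$ odd triples.}
\end{equation}
By Lemma~\ref{pairing}, it suffices to find a good pairing.

Let $Z$ be a largest equivalence class, and fix $z\in Z$. Let $H$ be the graph on $V$ whose matrix has the entries $T_{zu}T_{uv}T_{vz}$. Then $H$ has the same odd triples and the same equivalence classes as $G$, and $z$ is isolated in $H$. Since all rows of the new matrix have the entry $1$ at $z$, two vertices are equivalent if and only if they have the same neighbourhood in $H$. In particular, $Z$ is the set of isolated vertices of $H$.
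There is no odd quadruple, so $H$ has no induced $2K_2$, and it has no triangle, because a triangle and $z$ would induce $K_3\cup K_1$. We apply Lemma~\ref{structure}.

\smallskip
\textbf{Case 1:} \emph{The classes are $C_0,\dots,C_{2t}$.}
If $t=0$, then every pairing is good, so let $t\ge1$. Three vertices from $C_i$, $C_j$, $C_l$ with $i<j<l$ form an odd triple if and only if $j-i$ and $l-j$ are both odd. This says that $i,j,l$ cut the cycle of residues modulo $2t+1$ into three arcs of odd length, a condition that is invariant under rotation. We therefore read indices modulo $2t+1$.

The vertices that form an odd triple with a vertex of $C_i$ and a vertex of $C_{i+1}$ are those of
\[O_i=C_{i+2}\cup C_{i+4}\cup\dots\cup C_{i+2t}.\]
By \eqref{hard}, $m_i=n/2-|O_i|$ is a positive integer. The sets $O_{i-1}$, $O_i$ and $C_i$ partition $V$, so $m_{i-1}+m_i=|C_i|$.
Hence there is a pairing that has, for each $i$, exactly $m_i$ pairs with the root in $C_i$ and the other vertex in $C_{i+1}$.
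If $j\ne i$, then one of $C_j$ and $C_{j+1}$ is contained in $O_i$. So this pairing is good.

\smallskip
\textbf{Case 2:} \emph{The classes are $Z,D_0,\dots,D_4$.}
With indices modulo $5$, put $n_i=|D_i|$ and
\[h_i=n-|Z|-2(n_{i-1}+n_{i+1}).\]
The vertex $z$ and a vertex of $D_i$ lie in $n_{i-1}+n_{i+1}$ odd triples, so $h_i>-|Z|$ by \eqref{hard}. An edge of $H$ forms an odd triple with every vertex of $Z$, so $|Z|<n/2$.

By the choice of $Z$ we have $h_i+h_{i+1}=2n_{i+3}\le2|Z|$. So no two consecutive $h_i$ exceed $|Z|$, and $|h_i|\le|Z|$ for at least three indices. Two of these differ by $2$ modulo $5$, and after a rotation they are $1$ and $4$.

Form as many disjoint pairs as possible with the root in $D_0$ and the other vertex in $D_1\cup D_4$, and as many as possible with the root in $D_2$ and the other vertex in $D_3$. The number of unpaired vertices outside $Z$ is
\[|n_1+n_4-n_0|+|n_3-n_2|=\frac{|h_1+h_4|+|h_1-h_4|}{2}=\max\{|h_1|,|h_4|\}\le|Z|.\]
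This number has the same parity as $|Z|$, and there are more than $|Z|$ vertices outside $Z$. So by breaking up some pairs we can leave exactly $|Z|$ of them unpaired. Pair these with the vertices of $Z$, and take the latter as roots.

Each pair with its root outside $Z$ is an edge of $H$, so it forms an odd triple with any root in $Z$. Three vertices from $D_0$, $D_2$ and $D_3$ also form an odd triple. Thus the pairing is good.
\end{proof}

\section{Number of neighbourhoods}\label{sec:few}

We first show that a blow-up of an odd quadruple can be added at a cost of little more than half a dimension per vertex.

\begin{lemma}\label{blow-up}
Let $U_1,\dots,U_4$ be disjoint sets of $m\ge1$ vertices of $G$, with union $U$. Suppose that the vertices in each $U_a$ have the same neighbourhood, and that choosing one vertex from each set gives an odd quadruple. Then $\rho(G)\le\rho(G-U)+2m+2$.
\end{lemma}

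\begin{proof}
By \eqref{signs}, there are signs $\sigma_1,\dots,\sigma_4$ such that for $a\ne b$, the vertices of $U_a$ and $U_b$ are adjacent if and only if $\sigma_a\sigma_b=1$. Each $U_a$ is an independent set.

Let $y_1,\dots,y_4\in\R^2$ be the unit vectors at angles $0$, $\pi/6$, $\pi/3$, $\pi/2$, so that $0\le\ip{y_a}{y_b}<0.9$ for $a\ne b$.
Let $z_1,\dots,z_4$ be a basis of $\R^4$ with $|z_a|^2=0.95$ and $\ip{z_a}{z_b}=0.9$ for $a\ne b$. It exists because this Gram matrix is positive definite.
Let $g_1,\dots,g_m\in\R^{m-1}$ be the vertices of a regular simplex centred at the origin, scaled so that $\ip{g_i}{g_j}=-1$ for $i\ne j$.
To the $i$th vertex $u$ of $U_a$ assign
\[q_u=\sigma_a(z_a,\,y_a\otimes g_i)\in\R^{2m+2}.\]
Two different vertices of $U_a$ have dot product $0.95-1<0$. For $a\ne b$, the $i$th vertex of $U_a$ and the $j$th vertex of $U_b$ have dot product
\[\sigma_a\sigma_b\bigl(0.9+\ip{y_a}{y_b}\ip{g_i}{g_j}\bigr),\]
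which has sign $\sigma_a\sigma_b$. So within $U$, the dot products are positive on edges and negative on non-edges.

Since the $z_a$ are linearly independent, for each $w\notin U$ there is an $f_w\in\R^4\times\{0\}$ such that for all $u\in U$, $\ip{q_u}{f_w}$ equals $2$ if $uw\in E$ and $0$ otherwise.
Take a generic representation $(x_w)$ of $G-U$ in dimension $\rho(G-U)$. For large $L$, the map $u\mapsto(0,Lq_u)$, $w\mapsto(x_w,f_w/L)$ is a representation of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
Divide the vertices into at most $p$ classes according to their neighbourhoods. If there is an odd quadruple, it meets four different classes. Let $m$ be the smallest of their sizes, and delete $m$ vertices from each of the four. Repeat this with what is left of the classes until no odd quadruple remains.
Each round empties a class, so there are at most $p$ rounds. If $4M$ vertices are deleted in total, then Theorem~\ref{no odd} and Lemma~\ref{blow-up} give
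\[\rho(G)\le\lceil(n-4M)/2\rceil+2M+2p=\lceil n/2\rceil+2p.\qedhere\]
\end{proof}

The following lemma connects Lemma~\ref{pair} with Proposition~\ref{few}. The last part of its proof is Novikoff's argument \cite{Nov62} for the convergence of the perceptron algorithm.

\begin{lemma}\label{margin}
Let $0<\gamma\le1$, and let $G$ be a graph on $n\ge2$ vertices with $e_G(u,v)\ge(1+\gamma)n/2$ for all distinct $u,v$. Then the number of different neighbourhoods in $G$ is at most
\[\bigl(4\gamma^{-1}\log n+3\bigr)^{1/\gamma^2}.\]
\end{lemma}

\begin{proof}
We have to count the different rows of $T$. Let $t_u$ be the row of $u$ divided by $\sqrt n$. This is a unit vector, and for $u\ne v$,
\begin{equation}\label{gap}
T_{uv}\ip{t_u}{t_v}=\frac1n\sum_{w\in V}T_{uv}T_{uw}T_{vw}=\frac{2e_G(u,v)+4-n}{n}\ge\gamma.
\end{equation}
For $u=v$ the left-hand side equals $1$, so it is again at least $\gamma$.

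Suppose that the rows of $u$ and $u'$ differ in $h\ge1$ positions, and let $v$ be one of these. By \eqref{gap},
\[2\gamma\le|\ip{t_u-t_{u'}}{t_v}|\le 2h/n,\]
so $h\ge\gamma n$. Choose $r=\lceil2\gamma^{-1}\log n\rceil$ vertices independently and uniformly at random. The probability that some two different rows agree at all of them is at most $\binom n2e^{-\gamma r}<1$. Thus there is a set $R$ of at most $r$ vertices such that each row is determined by its restriction to $R$.

Fix a vertex $u$. Start with $y=0$, and as long as there is a $v\in R$ with $T_{uv}\ip{y}{t_v}\le0$, add $T_{uv}t_v$ to $y$. Each step increases $|y|^2$ by at most $1$, and by \eqref{gap} it increases $\ip{y}{t_u}$ by at least $\gamma$. After $j$ steps we have $\gamma j\le|y|\le\sqrt j$, so the process stops after at most $\gamma^{-2}$ steps.
At that moment $T_{uv}=\sgn\ip{y}{t_v}$ for all $v\in R$, so $y$ determines the row of $u$. Since $y$ is a sum of $\lfloor\gamma^{-2}\rfloor$ vectors, each equal to $0$ or to $\pm t_v$ for some $v\in R$, there are at most $(2r+1)^{1/\gamma^2}$ different rows.
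\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\gamma=2\sqrt{\log\log n/\log n}$ and $K=\lceil\gamma n/2\rceil$. For large $n$ we have $\gamma\le1$, $K\ge2\sqrt n$, and
\[\bigl(4\gamma^{-1}\log n+3\bigr)^{1/\gamma^2}\le(\log n)^{2/\gamma^2}=\sqrt n.\]
We prove by induction on $m$ that every induced subgraph $H$ of $G$ on $m$ vertices satisfies $\rho(H)\le\lceil m/2\rceil+K$. This is clear for $m\le1$, so let $m\ge2$.

If $e_H(u,v)\le\lceil m/2\rceil-1+K$ for some pair, then we apply the induction hypothesis to $H-u-v$, followed by Lemma~\ref{pair} with $k=\lceil m/2\rceil-1+K$.
Otherwise $e_H(u,v)\ge m/2+K\ge(1+\gamma)m/2$ for all pairs. By Lemma~\ref{margin}, $H$ has at most $\sqrt n$ different neighbourhoods, and Proposition~\ref{few} gives $\rho(H)\le\lceil m/2\rceil+2\sqrt n\le\lceil m/2\rceil+K$.

The case $m=n$ gives the upper bound. The lower bound $\lfloor n/2\rfloor$ for the maximum comes from balanced complete bipartite graphs \cite{FSTZ98}.
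\end{proof}

\section{Large cliques}\label{sec:cliques}

In this section we show that a large clique contains $27$ vertices that can be added in $13$ dimensions. To select them we use the theorem of Ryll-Nardzewski \cite{RN57}: if an infinite sequence of $\{\pm1\}$-valued random variables has the same distribution as each of its infinite subsequences, then this distribution is a mixture of distributions of independent, identically distributed (i.i.d.) sequences. It has the following standard finite form.

\begin{lemma}\label{mixture}
For all $r\ge1$ and $\delta>0$ there is an $s$ such that among any $s$ random variables with values in $\{\pm1\}$ on one probability space, there are $r$ whose joint distribution is within total variation distance $\delta$ of a mixture of i.i.d.\ distributions.
\end{lemma}

\begin{proof}
Suppose that there are arbitrarily large counterexamples, and order the variables in each of them. Given $\ell$, colour every increasing tuple of at most $\ell$ variables by a sufficiently fine rounding of its joint distribution. Ramsey's theorem gives a counterexample with $\ell$ variables in which any two subsequences of equal length have distributions within $1/\ell$ of each other.
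By compactness, along some sequence $\ell\to\infty$ the finite-dimensional distributions converge to those of an infinite sequence. The theorem of Ryll-Nardzewski applies to this limit. So for some large $\ell$ the first $r$ variables have the required property, a contradiction.
\end{proof}

From now on, $s$ is the integer given by Lemma~\ref{mixture} for $r=27$ and $\delta=2^{-13}$.

\begin{lemma}\label{gain}
Let $G$ be a graph on $n$ vertices. Every clique of size $s$ in $G$ contains a set $U$ of $27$ vertices such that $\rho(G)\le k+13$ for each integer $k$ with $k\ge\rho(G-U)$ and $k\ge(\frac12-2^{-13})n$.
\end{lemma}

\begin{proof}
Choose $w\in V$ uniformly at random, and apply Lemma~\ref{mixture} to the variables $T_{uw}$, where $u$ runs over the clique. Let $U$ be the resulting set, and name its vertices $z_1,z_2,z_3$ and $u_i,v_i$ ($i=1,\dots,12$). Partition $\{1,\dots,12\}$ into sets $I_1,I_2,I_3$ of size $4$.

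Say that $w$ \emph{splits} $i$ if $T_{u_iw}\ne T_{v_iw}$. Let $B_i$ be the set of vertices that split $i$ and at least one other index. Let $A_j$ be the set of vertices $w$ for which no $i\in I_j$ satisfies $T_{u_iw}=T_{v_iw}=T_{z_jw}$.
For i.i.d.\ signs that equal $1$ with probability $\theta$, the event defining $A_j$ has probability
\[\theta(1-\theta^2)^4+(1-\theta)\bigl(1-(1-\theta)^2\bigr)^4\le2\max_{x\ge0}xe^{-4x^2}=\frac1{\sqrt{2e}}<0.43.\]
With $\beta=2\theta(1-\theta)\le\frac12$, the event defining $B_i$ has probability $\beta\bigl(1-(1-\beta)^{11}\bigr)\le\frac12-2^{-12}$.
These bounds also hold for mixtures, so by the choice of $U$, each of the sets $A_j$ and $B_i$ has at most $(\frac12-2^{-13})n\le k$ elements.

Let $\Lambda\subset\R^U$ be defined by the $13$ equations
\begin{equation}\label{thirteen}
\lambda_{u_i}+\lambda_{v_i}+\tfrac14\lambda_{z_j}=0\quad(j=1,2,3,\ i\in I_j),\qquad\sum_{i=1}^{12}\lambda_{u_i}=0.
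\end{equation}
The first twelve add up to $\sum_{u\in U}\lambda_u=0$. So there are vectors $q_u\in\R^{13}$, all with first coordinate $1$, such that $\lambda\in\Lambda$ if and only if $\sum_{u\in U}\lambda_uq_u=0$.

Put $W=V\setminus U$, and take a generic representation $(x_w)$ of $G-U$ in $\R^k$. Let $\mathcal M$ be the linear space of all $U\times W$ matrices of the form
\[M_{uw}=\ip{p_u}{x_w}+\ip{q_u}{f_w},\qquad p_u\in\R^k,\ f_w\in\R^{13}.\]
We claim that some $M\in\mathcal M$ has $\sgn M_{uw}=-T_{uw}$ for all $u$ and $w$.
If not, then $\mathcal M$ can be separated from this open orthant, so there is a non-zero matrix $(\lambda_{uw})$ orthogonal to $\mathcal M$ with $T_{uw}\lambda_{uw}\le0$ for all $u$ and $w$. Orthogonality means that each column lies in $\Lambda$, and that $\sum_w\lambda_{uw}x_w=0$ for each $u$. As the representation is generic, a row with at most $k$ non-zero entries is zero.

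If $w\in W\setminus A_j$, then for some $i\in I_j$ the three terms in the corresponding equation of \eqref{thirteen} are all non-negative or all non-positive, so they vanish. Thus the row of $z_j$ is supported on $A_j$, and hence is zero.
Now $\lambda_{u_iw}=-\lambda_{v_iw}$ for all $i$ and $w$, and both numbers vanish unless $w$ splits $i$. By the last equation of \eqref{thirteen}, they also vanish if $i$ is the only index that $w$ splits. So the rows of $u_i$ and $v_i$ are supported on $B_i$, and are zero as well. This contradiction proves the claim.

Scale $M$ so that its positive entries exceed $1$. Let $D=\diag(L^2,L,\dots,L)$, and map
\[u\mapsto(p_u,Dq_u)\quad(u\in U),\qquad w\mapsto(x_w,D^{-1}f_w)\quad(w\in W).\]
The dot products between $U$ and $W$ are the entries of $M$, those inside the clique $U$ are $L^4+O(L^2)$, and those inside $W$ have changed by $O(L^{-2})$. For large $L$ this is a representation of $G$.
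\end{proof}

\begin{proof}[Proof of Theorem~\ref{cliques}]
We may assume that $\epsi\le2^{-17}$. Let $m=\lceil\epsi n\rceil$. Apply Lemma~\ref{gain} to $m$ disjoint copies of $K_s$ in turn, each time deleting the set $U$. If $H$ is the remaining graph on $n-27m$ vertices, then
\[\rho(G)\le\max\bigl\{\rho(H),\lceil(\tfrac12-2^{-13})n\rceil\bigr\}+13m.\]
By Theorem~\ref{main} and the bound on $\epsi$, the maximum is at most $(n-27m)/2+o(n)$. Hence $\rho(G)\le n/2-m/2+o(n)$, and we can take $c=\epsi/3$.

For the last statement, fix $\lfloor n/s\rfloor$ disjoint sets of $s$ vertices in a uniformly random graph. They are cliques independently, each with probability $2^{-\binom s2}$. With probability tending to $1$, at least half of the expected number of them are cliques, and the first statement applies.
\end{proof}

\section{Additional questions}

By Lemma~\ref{pair}, in a smallest counterexample to the conjecture every pair of vertices lies in at least $\lfloor n/2\rfloor$ even triples. By Theorem~\ref{cliques}, a large counterexample can be made $K_s$-free by deleting $o(n)$ vertices. The error term in Theorem~\ref{main} comes from graphs in which the smallest value of $e_G(u,v)$ exceeds $n/2$, but by too little for Lemma~\ref{margin} to help. A natural next step is the following.

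\begin{problem}
Is there a constant $C$ such that $\rho(G)\le n/2+C$ for every graph $G$ on $n$ vertices?
\end{problem}

Theorem~\ref{cliques} shows that a typical graph is far from extremal, but the saving that our proof gives is very small.

\begin{problem}
Is there a constant $\alpha$ such that almost all graphs on $n$ vertices have dot product dimension $(\alpha+o(1))n$? If so, what is its value?
\end{problem}

\end{document}
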